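\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}

\title{On the full automorphism groups of Hamiltonian cycle systems of odd order: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A short, self-contained proof is given that the full automorphism groups of Hamiltonian cycle systems of odd order are exactly the finite groups with at most one involution and the groups $\AGL(1,p)$, $p$ prime. This contains a theorem of Buratti, Lovegrove and Traetta, together with the non-solvable case which they left open. No use is made of sequencings or of solvability.
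\end{abstract}

\section{Introduction}

Let $K_v$ be the complete graph of odd order $v\geq3$. By a \emph{Hamiltonian cycle system} of order $v$, or HCS$(v)$, we mean a decomposition of $K_v$ into $(v-1)/2$ Hamiltonian cycles. The permutations of the vertices which send cycles of an HCS $\HH$ to cycles of $\HH$ form its \emph{full automorphism group} $\Aut(\HH)$. All our groups are finite, and a group is \emph{binary} if it has exactly one involution.

Two families of highly symmetric HCSs are relevant here. Bonisoli, Buratti and Mazzuoccolo \cite{BBM} showed that the doubly transitive HCS of prime order $p$ has full automorphism group $\AGL(1,p)$. Buratti, Rinaldi and Traetta \cite{BRT} studied the \emph{$1$-rotational} HCSs, where a group fixes one vertex and is regular on the others. They deduced that a group with a symmetric sequencing is the full automorphism group of an HCS. By a theorem of Anderson and Ihrig \cite{AI}, this applies to all solvable binary groups other than the quaternion group $Q_8$.

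The general question is the following:
\begin{quote}
\emph{Which abstract groups are isomorphic to $\Aut(\HH)$ for some Hamiltonian cycle system $\HH$ of odd order?}
\end{quote}
Buratti, Lovegrove and Traetta \cite[Theorem 1.1]{BLT} answered it for all groups except the non-solvable binary ones. Their existence proof rests on \cite{AI}, and on the Feit--Thompson theorem, which is needed to apply \cite{AI} to $\Z_2\times G$ when $|G|$ is odd. It treats separately the trivial group, the other groups of odd order, $Q_8$, and the other solvable binary groups, the last by quoting \cite{BRT}. The missing case can now be obtained from \cite[Theorem 3.3]{BLT} and the deep work of M\"uyesser and Pokrovskiy \cite{MP}, which implies that every large binary group has a symmetric sequencing (see \cite[Section 1]{J}). In another direction, Chee, Gao and Nguyen \cite{CGN} recently estimated the number of HCSs whose group is cyclic of prime order or of order $4$, using the results of \cite{GLS} on Hamiltonian decompositions of dense graphs.

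We give one elementary construction which covers all groups of odd order and all binary groups at once, and which depends on none of these results. In Section \ref{construction} we let a binary group act with many orbits. This leaves enough room for an explicit graph, modelled on the de Bruijn graph, whose translates decompose $K_v$, and a minimality argument splits this graph into Hamiltonian cycles. In Section \ref{assigned} we remove unwanted automorphisms by permuting vertices which have the same neighbours in that graph.

Several ingredients are borrowed, although all are proved here. Lemma \ref{switch} is a simple form of the amalgamation method of Hilton \cite{H} and Nash-Williams \cite{NW}, proved by edge switching in the spirit of \cite{BHM}. The relation $\Rightarrow$ below is an S-digraph in the sense of Babai and Cameron \cite{BC}. Translating a Hamiltonian decomposition of a subgraph, and lifting paths to cycles fixed by an involution, are known devices, and both are used in \cite[Section 4]{CGN}. The idea of passing to $G\times\Z_k$ and altering a minority of the cycles comes from \cite[Theorem 3.3]{BLT}, and our proof of necessity is essentially that of \cite[Theorem 3.2]{BLT}.

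The outcome is the following.

\begin{thm}\label{main}
A finite group is isomorphic to $\Aut(\HH)$ for some HCS $\HH$ of odd order if and only if it has odd order, is binary, or is isomorphic to $\AGL(1,p)$ for a prime $p$.
\end{thm}

\section{A de Bruijn construction}\label{construction}

Let $\Gamma$ be a binary group of order $2n\geq4$. We construct an HCS$(2n^3+1)$ on which $\Gamma$ acts.

The involution $\lambda$ of $\Gamma$ is central, being unique. Set
\[
R=\Gamma/\gen{\lambda},\qquad X=R\times R\times R,\qquad
V=\{\infty\}\cup(R\times\Gamma\times R).
\]
The group $\Gamma$ fixes $\infty$ and acts on the triples of $V$ and of $X$ by left multiplication \emph{on the middle coordinate only}. We identify a point $(x,y,z)\in X$ with the pair of vertices $\{(x,g,z)\mid g\in y\}$, which $\lambda$ interchanges.

We first index the edges of the complete graph $K_V$ by ordered pairs of points. The set $\Gamma\setminus\gen{\lambda}$ is partitioned by its subsets of the form
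\[
\{c,\,c^{-1}\lambda\}\cup\{c\lambda,\,c^{-1}\}.
\]
The two halves of such a subset are disjoint because $c\neq c^{-1}$. Let $S$ consist of one half of each subset. Then, for $c\notin\gen{\lambda}$, the set $S$ contains exactly one of $c,c^{-1}$ and exactly one of $c,c\lambda$.

Order $R$ linearly in any way, and order $R\times R$ lexicographically. For vertices $u=(x,g,z)$ and $u'=(x',g',z')$ belonging to different points, write $u\Rightarrow u'$ if
\begin{equation}\label{rule}
g^{-1}g'\in
\begin{cases}
S\cup\{1\} & \text{when } (x,z)<(x',z'),\\
S\cup\{\lambda\} & \text{otherwise.}
\end{cases}
\end{equation}
This relation is preserved by $\Gamma$. Note that $(x,z)\neq(x',z')$ whenever $g^{-1}g'\in\gen{\lambda}$. Hence exactly one of $u\Rightarrow u'$, $u'\Rightarrow u$ holds, and exactly one of $u\Rightarrow u'$, $u\Rightarrow\lambda u'$ holds. For distinct points $P,P'$, the set
\[
M(P,P')=\{[u,u']\mid u\in P,\ u'\in P',\ u\Rightarrow u'\}
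\]
is therefore one of the two perfect matchings between $P$ and $P'$, and $M(P',P)$ is the other. Let $M(P,P)$ be the edge-set of the triangle on $\{\infty\}\cup P$. Then the sets $M(P,P')$, for $(P,P')\in X\times X$, partition the edges of $K_V$, and $gM(P,P')=M(gP,gP')$ for $g\in\Gamma$.

Call the ordered pair $\big((x,y,z),(x',y',z')\big)\in X\times X$ an \emph{arc} if
\[
x'=y.
\]
An arc $(P,P)$ is a \emph{loop}. On the first two coordinates, this is the adjacency rule of the de Bruijn digraph. Let $\Delta$ be the graph on $V$ formed by the sets $M(P,P')$ for which $(P,P')$ is an arc.

\begin{lem}\label{translates}
We have $\lambda\Delta=\Delta$, and the $n$ graphs $g\Delta$, one for each coset $g\gen{\lambda}$, decompose $K_V$.
\end{lem}

\begin{proof}
The involution $\lambda$ acts trivially on $X$. Given points $P=(x,y,z)$ and $P'=(x',y',z')$, there is exactly one $r\in R$ such that $(rP,rP')$ is an arc, namely $r=x'y^{-1}$.
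\end{proof}

To split $\Delta$ into Hamiltonian cycles we use a general lemma on loopless multigraphs, in which two parallel edges count as a cycle. Two vertices are \emph{twins} if each other vertex is joined to the two of them by equally many edges.

\begin{lem}\label{switch}
Let the vertices of a loopless multigraph $D$ be partitioned into classes of pairwise twins. Call a $2$-factor \emph{linked} if it becomes connected when each class is identified to a single vertex. If $D$ decomposes into linked $2$-factors, then it decomposes into Hamiltonian cycles.
\end{lem}

\begin{proof}
Take a decomposition into linked $2$-factors with the least total number of cycles, and suppose that one of its factors $F$ is disconnected. As $F$ is linked, some class contains vertices $u,w$ lying on different cycles of $F$. Let $E_u$ and $E_w$ be the sets of edges at $u$ and at $w$, omitting any edges between $u$ and $w$. Since $u,w$ are twins, there is a bijection $e\mapsto e^*$ from $E_u$ to $E_w$ which preserves the other end.

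In each factor $F'\neq F$, pair the edges of $F'\cap E_u$ with those of $F'\cap E_w$ as follows, and call paired edges \emph{mates}. If $u,w$ lie on the same cycle of $F'$, they divide it into two paths; pair the first and last edge of each of these paths which has more than one edge. If they lie on different cycles, pair the edges arbitrarily.

Choose $e_1\in F\cap E_u$ and, as long as $e_i^*\notin F$, let $e_{i+1}$ be the mate of $e_i^*$. This rule is injective and never produces $e_1$, so the $e_i$ are distinct and we stop with some $e_j^*\in F$. For each $i\leq j$, let $e_i$ and $e_i^*$ exchange their factors. Within any factor, this only moves some ends of edges from $u$ to $w$ or from $w$ to $u$.

In $F$ the edges moved are $e_1$ and $e_j^*$, so the cycles through $u$ and $w$ merge into one. In any other factor the edges move in pairs of mates. If $u,w$ are on the same cycle, moving a pair reverses the interior of one of the two paths between them, and we still have one cycle. If they are on different cycles, moving one pair merges these cycles, while moving both pairs interchanges $u$ and $w$. We have obtained a decomposition into linked $2$-factors with fewer cycles, a contradiction.
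\end{proof}

\begin{lem}\label{hamilton}
The graph $\Delta$ has a decomposition $\CC$ into $n^2$ Hamiltonian cycles, each fixed by $\lambda$.
\end{lem}

\begin{proof}
Form a multigraph $D$ on $\{\infty\}\cup X$ by taking one edge $[P,P']$ for each arc $(P,P')$ with $P\neq P'$, and two edges $[\infty,P]$ for each loop $(P,P)$. The sets $\{\infty\}$ and $X_{x,y}=\{(x,y,z)\mid z\in R\}$ are classes of twins in $D$. For $s,t\in R$, consider the permutation
\[
\theta_{s,t}(x,y,z)=(y,\ sz,\ txz)
\]
of $X$. Each arc has the form $(P,\theta_{s,t}P)$ for exactly one pair $(s,t)$. Also, $\theta_{s,t}$ has exactly one fixed point, namely $(t^{-1},t^{-1},s^{-1}t^{-1})$. So the arcs $(P,\theta_{s,t}P)$, $P\in X$, give a $2$-factor of $D$, and these $n^2$ factors decompose $D$.

As $z$ varies, $\theta_{s,t}$ sends a point of $X_{x,y}$ into each class $X_{y,y'}$. Thus we can pass from $X_{x,y}$ to any $X_{x',y'}$ by way of $X_{y,x'}$. Since $\infty$ is joined to the fixed point, each factor is linked. By Lemma \ref{switch}, $D$ decomposes into $n^2$ Hamiltonian cycles.

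Deleting $\infty$ leaves $n^2$ Hamiltonian paths on $X$. Their ends are the points carrying a loop, and each such point is an end of two paths. The pairs of ends thus form a $2$-regular multigraph. By orienting its cycles, we direct the paths so that each point carrying a loop begins one path and finishes another.

Now take one of the paths $(P_1,\ldots,P_N)$, where $N=n^3$, and replace each edge by the matching $M(P,P')$ of the arc $(P,P')$ it came from. We get two disjoint paths $(u_1,\ldots,u_N)$ and $(\lambda u_1,\ldots,\lambda u_N)$ with $u_i\in P_i$. Close them up to the Hamiltonian cycle
\[
(\infty,u_1,\ldots,u_N,\lambda u_N,\ldots,\lambda u_1),
\]
which is fixed by $\lambda$. The $n^2$ cycles so obtained use the matching of each non-loop arc once. For a loop $(P,P)$, the two edges of the triangle $M(P,P)$ at $\infty$ come from the path beginning at $P$, and its third edge comes from the path finishing at $P$. Hence these cycles decompose $\Delta$.
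\end{proof}

By Lemmas \ref{translates} and \ref{hamilton}, the set $\Gamma\CC=\{gC\mid g\in\Gamma,\ C\in\CC\}$ is an HCS$(2n^3+1)$.

\begin{ex}
Let $\Gamma=\Z_4$, so that $R=\Z_2$, and label the point $(x,y,z)$ by the integer $4x+2y+z$. The four permutations $\theta_{s,t}$ are listed on the left. The switching of Lemma \ref{switch}, applied to the twins $0,1$ and then to the twins $7,6$, gives the directed paths on the right.
\[
\begin{array}{l@{\qquad\qquad}l}
(0)(1\,3\,7\,6\,5\,2\,4) & (0,4,2,5,7,6,3,1)\\
(1)(0\,2\,6\,7\,4\,3\,5) & (1,2,6,7,4,3,5,0)\\
(7)(0\,1\,2\,5\,3\,6\,4) & (7,3,5,2,0,1,4,6)\\
(6)(0\,3\,4\,2\,7\,5\,1) & (6,5,1,0,3,4,2,7)
\end{array}
\]
These paths yield four $17$-cycles which, with their images under a generator of $\Gamma$, form an HCS$(17)$.
\end{ex}

We need one more property of $\Delta$.

\begin{lem}\label{twins}
There is a set $Z$ of $n$ vertices, disjoint from $\lambda Z$, all of which have the same neighbours in $\Delta$.
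\end{lem}

\begin{proof}
Fix $x\neq1$ in $R$ and let $Z=\{(x,1,z)\in V\mid z\in R\}$. Whether there is an arc in a given direction between the points $(x,1,z)$ and $(x',y',z')$ does not depend on $z$. If there is one, then $x'=1$ or $y'=x$, so it is not a loop. In the first case $x'\neq x$, and the comparison in \eqref{rule} does not depend on $z$. In the second case $y'\neq1$, and the comparison has no effect. So the neighbours of the vertex $(x,1,z)$ do not depend on $z$.
\end{proof}

\section{HCSs with an assigned full automorphism group}\label{assigned}

We now realize every group with at most one involution, and then determine the HCSs having more than one involutory automorphism. Both arguments use the following observation:
\begin{equation}\label{fix}
\text{a non-trivial automorphism of an HCS fixes at most one vertex.}
\end{equation}
Indeed, an automorphism fixing $a$ and $b$ preserves the cycle containing $[a,b]$. It fixes two adjacent vertices of this cycle, and hence all vertices.

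\begin{thm}\label{existence}
If $G$ has odd order or is binary, then $G\cong\Aut(\HH)$ for HCSs $\HH$ of infinitely many odd orders.
\end{thm}

\begin{proof}
Let $k\geq3$ be odd. Put $\Gamma=G\times\Z_{2k}$ if $|G|$ is odd, and $\Gamma=G\times\Z_k$ if $G$ is binary. Then $\Gamma$ is binary, and we use the notation of Section \ref{construction}, with $v=2n^3+1$ and $\HH=\Gamma\CC$. Set $\Lambda=G\cap\gen{\lambda}$. Since $G\gen{\lambda}$ has index $k$ in $\Gamma$, the set $G\CC$ contains a fraction $1/k$ of the cycles of $\HH$.

Take $Z$ as in Lemma \ref{twins}. Each permutation of $Z$ extends uniquely to a permutation of $V$ which commutes with $\Lambda$ and fixes every vertex outside $\Lambda Z$. Let $T$ be the set of these $n!$ extensions. The vertices of $Z$ have the same neighbours in $\Delta$, and so do those of $\lambda Z$; hence every $\tau\in T$ preserves $\Delta$. So $\tau\CC$ is again a decomposition of $\Delta$ into Hamiltonian cycles fixed by $\Lambda$. By Lemma \ref{translates},
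\[
\HH_\tau=(\HH\setminus G\CC)\ \cup\ G\tau\CC
\]
is an HCS$(v)$, and $G\leq\Aut(\HH_\tau)$. We show that equality holds for some $\tau$ when $k$ is large.

Let $\Phi$ be the set of permutations of $V$ which send at least one cycle of $\HH$ to a cycle of $\HH$. Exactly $2v$ permutations send one given Hamiltonian cycle to another, so $|\Phi|\leq2v|\HH|^2<v^3$. More than half of the cycles of $\HH_\tau$ belong to $\HH$, and therefore
\[
\Aut(\HH_\tau)\subseteq\Phi\qquad\text{for every }\tau\in T.
\]

Fix $C\in\CC$, and suppose that $\HH_\tau$ has an automorphism $\varphi\notin G$. If the cycle $\varphi\tau C$ belongs to $\HH$, then both $\varphi$ and $\varphi\tau$ lie in $\Phi$. This leaves fewer than $v^6$ possibilities for $\tau$.

Otherwise $\varphi\tau C=g\tau C'$ for some $g\in G$ and $C'\in\CC$. Replacing $\varphi$ by $g^{-1}\varphi$, we may assume that $g=1$. Then
\begin{equation}\label{conjugate}
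\varphi\tau=\tau\alpha\qquad\text{with }\varphi,\alpha\in\Phi.
\end{equation}
For each $\mu\in\Lambda$, the permutation $\mu^{-1}\alpha=\tau^{-1}(\mu^{-1}\varphi)\tau$ fixes at most one vertex, by \eqref{fix}. Thus $\alpha(u)\in\Lambda u$ for at most two vertices $u$, which we call \emph{exceptional}.

Fix such a pair $(\varphi,\alpha)$ and count the $\tau\in T$ satisfying \eqref{conjugate}. Let $u\in Z$ be non-exceptional. If $\alpha(u)\notin\Lambda Z$, then the value $\tau(u)=\varphi^{-1}\alpha(u)$ is forced. If not, then $\alpha(u)=\mu u'$ with $\mu\in\Lambda$ and $u'\in Z\setminus\{u\}$. In this case $\varphi\tau(u)=\mu\tau(u')$, so $\tau(u)$ and $\tau(u')$ determine each other, and we join $u$ to $u'$. The resulting graph on $Z$ has at most $n/2$ components with more than one vertex, and $\tau$ is determined by its values at one vertex of each of these and at the exceptional vertices. So there are at most $n^{n/2+2}$ solutions.

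Altogether, the number of $\tau\in T$ with $\Aut(\HH_\tau)\neq G$ is less than
\[
v^6\big(1+n^{n/2+2}\big)=O\big(n^{n/2+20}\big).
\]
As $|T|=n!\geq(n/e)^n$ and $n\geq k$, the assertion follows by taking any sufficiently large odd $k$.
\end{proof}

We turn to groups with more than one involution. For odd $v$ and $d\in\Z_v\setminus\{0\}$, let $C_d$ be the graph with the $v$ edges $[x,x+d]$, $x\in\Z_v$. If $v=p$ is prime, the distinct graphs $C_d$ form an HCS$(p)$, which we denote by $\mathcal{A}_p$. The next result is due to \cite{BBM} and \cite[Theorem 3.2]{BLT}.

\begin{thm}\label{necessity}
For every odd prime $p$ we have $\Aut(\mathcal{A}_p)=\AGL(1,p)$. Every HCS of odd order with two distinct involutory automorphisms is isomorphic to some $\mathcal{A}_p$.
\end{thm}

\begin{proof}
The map $x\mapsto mx+c$ with $m\neq0$ sends $C_d$ to $C_{md}$, so $\AGL(1,p)\leq\Aut(\mathcal{A}_p)$. Any automorphism agrees with one of these maps on $0$ and $1$, and so equals it by \eqref{fix}.

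Let $\alpha$ be an involutory automorphism of an HCS$(v)$ $\HH$. A cycle of $\HH$ containing an edge of the form $[x,\alpha(x)]$ is preserved by $\alpha$, which acts on it as a reflection. As $v$ is odd, this cycle contains just one such edge, and $\alpha$ fixes just one vertex $a$. There are then $(v-1)/2$ edges of this form, lying in different cycles. Hence $\alpha$ is the reflection through $a$ of every cycle of $\HH$.

A second involution $\beta$ is likewise the reflection of every cycle through a vertex $b$, and $b\neq a$ because $\beta\neq\alpha$. Label the vertices by $\Z_v$ along the cycle containing $[a,b]$, with $a=0$ and $b=1$. Then $\alpha(x)=-x$ and $\beta(x)=2-x$, so $\beta\alpha(x)=x+2$. Since $v$ is odd, every translation of $\Z_v$ preserves every cycle of $\HH$. For each $d\neq0$, the cycle containing $[0,d]$ must therefore be $C_d$. In particular every $d\neq0$ generates $\Z_v$, so $v$ is prime and $\HH=\mathcal{A}_v$.
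\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Aut(\HH)$ has even order and is not binary, then it has two distinct involutions, so it is isomorphic to some $\AGL(1,p)$ by Theorem \ref{necessity}. Conversely, Theorem \ref{existence} realizes all groups of odd order and all binary groups, including $\AGL(1,2)\cong\Z_2$, and Theorem \ref{necessity} realizes $\AGL(1,p)$ for every odd prime $p$.
\end{proof}

\begin{rem}
The systems obtained here have order at least cubic in $|G|$, and $\tau$ is found by counting. The sequencing results give much smaller systems where they apply: for instance, \cite[Theorem 3.1]{BLT} realizes a group $G$ of odd order on $4|G|+1$ vertices. We do not recover such bounds, which are not part of Theorem \ref{main}.
\end{rem}

\end{document}
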